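\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\def\d{\partial}
\allowdisplaybreaks

\title{\large\bfseries\textsc{Sharp well-posedness for hyperbolic systems with\\ Zygmund-type coefficients depending on time and space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\small Colombini, Del Santo, Fanelli and M\'etivier proved that a hyperbolic system with constant multiplicities is well-posed without loss of derivatives if its coefficients depend only on time and satisfy a Zygmund condition in $L^p$, $p>1$. We extend this theorem to coefficients which are Lipschitz continuous in space, and we settle the endpoint: for $p=1$, a modulus of continuity in time excludes the loss if and only if it satisfies Dini's condition. Zygmund regularity in all the variables suffices in $H^s(\R^n)$ exactly when $n=1$ and $s=1/2$. For log-Zygmund coefficients depending on space we prove estimates with finite loss, and we show that for $p<\infty$ a Lipschitz dependence on space can make the loss infinite. For the wave equation we extend Tarama's theorem ($p=1$, no continuity in time) to coefficients which are Lipschitz in space. The symmetrizer is built by parallel transport in the regularization parameter.}

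\paragraph*{Mathematics Subject Classification (2020):}{\small 35L45 (primary); 35B45, 35B65, 35L15 (secondary).}

\paragraph*{Keywords:}{\small hyperbolic systems, constant multiplicities, Zygmund and Dini conditions, symmetrizers, loss of derivatives.}

\section{Introduction}

We study the Cauchy problem on $[0,T]\times\R^n$ for an $m\times m$ system
\begin{equation}\label{eq:L}
Lu:=\d_tu+\sum_{j=1}^nA_j(t,x)\,\d_ju+B(t,x)\,u
\end{equation}
which is hyperbolic with constant multiplicities. Lipschitz coefficients give well-posedness in $L^2$ (see \cite{M}, Chapter 7). Our question is how much of this regularity can be given up.

\medbreak
The question was first considered for the wave operator
\begin{equation}\label{eq:W}
Wu:=\d_t^2u-\operatorname{div}\bigl(a(t,x)\nabla u\bigr),\qquad a={}^ta\ \text{ real},\qquad 0<a_*\Id\le a\le a^*\Id .
\end{equation}
Log-Lipschitz coefficients give an energy estimate with a finite loss of derivatives. This is due to Colombini, De Giorgi and Spagnolo \cite{CDS} when $a=a(t)$, and to Colombini and Lerner \cite{CL} in general. Examples in \cite{CC} show that a loss does occur below the Lipschitz threshold. Tarama \cite{Tar} found that it is enough to control second differences. For $a=a(t)$, a Zygmund condition in $L^1$ gives no loss, and a log-Zygmund condition in $L^1$ gives a finite loss. A recent account of the case $a=a(t)$ is \cite{GG}.

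When $a$ depends on $x$, the known Zygmund-type results use pointwise conditions. The loss is finite if $a$ is log-Zygmund in $t$ and log-Lipschitz in $x$ \cite{CDFM1}. There is no loss in $H^{1/2}\times H^{-1/2}$ if $a$ is Zygmund in $(t,x)$ \cite{CDFM2}, and none in $H^s\times H^{s-1}$, $0<s\le1$, if $a$ is Zygmund in $t$ and Lipschitz in $x$ \cite{CDF1}. The last paper asks whether an integral condition in time would be enough, and whether the result of \cite{CDFM2} holds for $s\ne1/2$. Coefficients which are singular at a single time are treated in \cite{CDF2} and \cite{CR}.

\medbreak
For systems, the closest work is the paper \cite{CDFM3} by Colombini, Del Santo, Fanelli and M\'etivier. They proved well-posedness without loss under a Zygmund condition in $L^p$, and with finite loss under a log-Zygmund condition in $L^p$. There are two restrictions: the coefficients may not depend on $x$, and $p$ must be larger than $1$. In \cite{CDFM4} the same authors obtained a finite loss for coefficients which are log-Lipschitz in $(t,x)$, and they remarked that it was unclear how to allow a dependence on $x$ in \cite{CDFM3}. To our knowledge this has remained open.

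We deal with both restrictions.
\begin{itemize}
\item There is no loss for coefficients which are Lipschitz in $x$ and Zygmund in $L^p$, $p>1$, with respect to $t$. The same holds for $p=1$ if they are Dini continuous in $t$ (Theorem \ref{th:Z}). No modulus of continuity which violates Dini's condition is sufficient (Theorem \ref{th:dini}).
\item Zygmund regularity in $(t,x)$ gives an estimate without loss in $H^s(\R^n)$ if and only if $n=1$ and $s=1/2$ (Theorem \ref{th:iso}).
\item Under a log-Zygmund condition in $L^p$, the loss is finite if $p=\infty$ and the coefficients are log-Lipschitz in $x$, or if $p>1$ and they are smooth in $x$ (Theorem \ref{th:LZ}). It can be infinite if $p<\infty$ and they are only Lipschitz in $x$ (Theorem \ref{th:casc}).
\item The first question of \cite{CDF1} has a positive answer and the second a negative one (Section \ref{s:wave}).
\end{itemize}

Let us describe the method. As in \cite{CDS}, at frequency $|\xi|$ we regularize the coefficients at scale $\e=1/|\xi|$. As in \cite{Tar} and \cite{CDFM3}, a lower order corrector removes the interaction between different eigenspaces. What remains is to choose a scalar product on each eigenspace. In \cite{CDFM3} this is done by solving approximately a rough differential equation in $t$. We solve instead, exactly, a differential equation in $\e$: we carry the scalar product from a fixed scale down to $\e=1/|\xi|$ by parallel transport. Its covariant derivatives in $t$ and in $x$ are then integrals of a curvature. The curvature is bilinear in the first derivatives of the regularized coefficients, and Dini's condition is what makes it integrable.

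The connection we use is the one of Kato's adiabatic theorem \cite{K}. The idea of fixing a gauge by transport along a smoothing parameter is borrowed from Tao's caloric gauge for wave maps \cite{Tao}. It is also known, for coefficients singular at one time, that the interplay of several oscillating entries can cause a loss which is absent for \eqref{eq:W}; see \cite{HR} and \cite{KR}. Theorem \ref{th:dini} uses this mechanism, and its point is the exact threshold.

\medbreak
The results are stated in Section \ref{s:results}, and Section \ref{s:tools} contains the tools. In Section \ref{s:proof} we build the symmetrizer and prove well-posedness. The counterexamples are in Section \ref{s:ex}, and the wave equation is treated in Section \ref{s:wave}. The positive part of Theorem \ref{th:iso} is proved in the Appendix.

\subsection*{Notations}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\R^n)$, and also $\|\cdot\|$ for the operator norm on this space. The symbol $|f|_\infty$ denotes the supremum of $|f|$ in $x$ only, so it may depend on $t$. We set $\mu\vee\nu=\max\{\mu,\nu\}$. Matrices may have complex entries.

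\section{Basic definitions and main results}\label{s:results}

Together with $L$ we consider its conservative form and its principal part,
$$
\wt Lu:=\d_tu+\sum_j\d_j(A_ju)+Bu,\qquad L_0u:=\d_tu+\sum_jA_j\d_ju .
$$
Put $A=(A_1,\dots,A_n)$ and $A(t,x,\xi)=\sum_j\xi_jA_j(t,x)$. Hyperbolicity with constant multiplicities is understood in the uniform sense.
\begin{itemize}
\item[(H)] $|A|\le K_0$, and there are $d\ge1$ and $\delta>0$ such that, for all $(t,x)$ and $|\xi|=1$, the matrix $A(t,x,\xi)$ is diagonalizable and has exactly $d$ distinct eigenvalues, which are real and at distance at least $\delta$ from each other.
\end{itemize}
For continuous coefficients independent of $x$, the uniformity follows from compactness. Now set
$$
z(t,\tau):=\bigl|A(t+\tau)+A(t-\tau)-2A(t)\bigr|_\infty .
$$
We use the following regularity conditions, where $1\le p\le\infty$.
\begin{itemize}
\item[(Z$_p$)] $\|z(\cdot,\tau)\|_{L^p(\tau,T-\tau)}\le K\tau$ for $0<\tau<T/2$.
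\item[(LZ$_p$)] $\|z(\cdot,\tau)\|_{L^p(\tau,T-\tau)}\le K\tau\log(2+1/\tau)$ for $0<\tau<T/2$.
\item[(D)] $|A(t)-A(t')|_\infty\le\omega(|t-t'|)$, with $\omega$ nondecreasing and $\int_0^1\omega(\tau)\,d\tau/\tau<\infty$.
\item[(Lip)] $\nabla_xA\in L^1([0,T];L^\infty(\R^n))$.
\end{itemize}

\begin{rem}\label{r:p}
If $A$ is bounded and $p>1$, then (LZ$_p$) implies (D), for the representative of $A$ which is continuous in $t$. Indeed, the functions $A(\cdot,x)$ are bounded in $B^\sigma_{p,\infty}(0,T)$ for $1/p<\sigma<1$, hence in $\mc C^{\sigma-1/p}([0,T])$. In particular, (Z$_p$) with $p>1$ implies both (Z$_1$) and (D).
\end{rem}

Our main result concerns the Cauchy problem
$$
Lu=f,\qquad u(0)=u^0. \leqno{(CP)}
$$

\begin{thm}\label{th:Z}
Assume {\rm(H)} and {\rm(Lip)}. Assume {\rm(Z$_p$)} for some $p>1$ or, more generally, {\rm(Z$_1$)} and {\rm(D)}. Let $0\le s\le1$, and suppose that multiplication by $B(t)$ is bounded on $H^s$, with norm integrable on $[0,T]$.

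Then, for $u^0\in H^s$ and $f\in L^1([0,T];H^s)$, problem $(CP)$ has a unique solution $u\in\mc C([0,T];H^s)$, and
\begin{equation}\label{est:Z}
\sup_{[0,T]}\|u(t)\|_{H^s}\le C\Bigl(\|u(0)\|_{H^s}+\int_0^T\|Lu(t)\|_{H^s}\,dt\Bigr).
\end{equation}
The same holds for $\wt L$ with $-1\le s\le0$. If $A\in L^1([0,T];W^{k,\infty})$ for all $k$, then every $s\in\R$ is allowed.
\end{thm}

The case $A=A(t)$, $B=0$, $p>1$ is the main theorem of \cite{CDFM3}. For log-Zygmund coefficients we have the following statement.

\begin{thm}\label{th:LZ}
Assume {\rm(H)}.
\begin{itemize}
\item[(i)] Assume {\rm(LZ$_\infty$)} and $|A(t,x+y)-A(t,x)|\le K|y|\log(2+1/|y|)$. Let $0<s_0<s<\gamma<1$ and $B\in L^1([0,T];\mc C^\gamma)$. There is $\beta>0$ such that, with $T_*=\min\{T,(s-s_0)/\beta\}$, problem $(CP)$ has a unique solution in $L^\infty([0,T_*];H^{s_0})$ whenever the right-hand side below is finite, and
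$$
\sup_{[0,T_*]}\|u(t)\|_{H^{s-\beta t}}\le C\Bigl(\|u^0\|_{H^s}+\int_0^{T_*}\|f(t)\|_{H^{s-\beta t}}\,dt\Bigr).
$$
\item[(ii)] Assume {\rm(LZ$_p$)} for some $p>1$ or, more generally, {\rm(LZ$_1$)} and {\rm(D)}. Let $A,B\in L^\infty([0,T];W^{k,\infty})$ for all $k$. There is $\beta>0$ such that, for all $s\in\R$, $u^0\in H^s$ and $f\in L^1([0,T];H^s)$, problem $(CP)$ has a unique solution in $L^\infty([0,T];H^{s-\beta})$, and
\begin{equation}\label{est:LZ}
\sup_{[0,T]}\|u(t)\|_{H^{s-\beta}}\le C_s\Bigl(\|u(0)\|_{H^s}+\int_0^T\|Lu(t)\|_{H^s}\,dt\Bigr).
\end{equation}
In particular, $(CP)$ is well-posed in $H^\infty$.
\end{itemize}
\end{thm}

We turn to the optimality of the hypotheses, starting with (D).

\begin{thm}\label{th:dini}
Let $\ell\in\{0,1\}$, and let $\omega:\,]0,\infty[\,\to\,]0,1]$ be nondecreasing, with $\omega(\tau)/\tau$ nonincreasing. There is a bounded real $2\times2$ matrix $A(t)$ with eigenvalues $\pm1$, satisfying $|A(t)-A(t')|\le C\omega(|t-t'|)$, and satisfying {\rm(Z$_1$)} if $\ell=0$ and {\rm(LZ$_1$)} if $\ell=1$, with the following property. There are $c,C_0>0$ such that, for every integer $J\ge1$, the system $\d_tu+A(t)\d_xu=0$ has a nonzero solution with spectrum in $[C_0J^\ell2^J,2C_0J^\ell2^J]$ and
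\begin{equation}\label{est:low}
\sup_{[0,T]}\|u(t)\|\ge c\,\exp\Bigl(c\sum_{j=1}^Jj^\ell\,\omega(2^{-j})\Bigr)\|u(0)\| .
\end{equation}
\end{thm}

\begin{rem}
For $\ell=0$, the sum in \eqref{est:low} is unbounded exactly when $\int_0^1\omega(\tau)\,d\tau/\tau=\infty$. So, under (H), (Lip) and (Z$_1$), the modulus $\omega$ guarantees \eqref{est:Z} \emph{if and only if} it satisfies Dini's condition. For $\omega\equiv1$ a positive number of derivatives is lost.

For $\ell=1$ the sum is at least $J^2\omega(2^{-J})/2$. Hence \eqref{est:LZ} fails for every $\beta$ if $\omega(\tau)\log(1/\tau)$ is unbounded near $0$. Thus both energy estimates of \cite{CDFM3} are false at $p=1$, even for continuous coefficients. In the log-Zygmund case we do not decide what happens for non-Dini moduli which are $O(1/\log(1/\tau))$.
\end{rem}

The next theorem shows that $p=\infty$ is needed in Theorem \ref{th:LZ}(i), and that smoothness in $x$ cannot be replaced by Lipschitz continuity in Theorem \ref{th:LZ}(ii).

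\begin{thm}\label{th:casc}
Let $1<p<\infty$, $n=1$ and $m=2$. There is $A(t,x)$, smooth for $t<T$ and satisfying {\rm(H)}, {\rm(LZ$_p$)} and $\d_xA\in L^\infty([0,T]\times\R)$, and there is $u^0\in H^\infty$, such that the solution of $\d_tu+A\d_xu=0$, $u(0)=u^0$, satisfies
$$
\limsup_{t\to T}\|u(t)\|_{H^s}=\infty\qquad\text{for every }s\in\R .
$$
\end{thm}

Finally, one may ask whether (Lip) can be replaced by a Zygmund condition. Let $Z(\R^{1+n})$ be the space of bounded continuous functions such that $|g(y+y')+g(y-y')-2g(y)|\le K|y'|$ for some $K$ and all $y,y'\in\R^{1+n}$.

\begin{thm}\label{th:iso}
Fix $n\ge1$ and $s\in\R$. The following are equivalent.
\begin{itemize}
\item[(a)] Every operator \eqref{eq:L} with $B=0$ and $A\in Z(\R^{1+n})$ which satisfies {\rm(H)} obeys \eqref{est:Z} for all $u\in\mc C^1([0,T];H^\infty)$.
\item[(b)] $n=1$ and $s=1/2$.
\end{itemize}
\end{thm}

\section{Tools}\label{s:tools}

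\subsection{Littlewood-Paley theory}

Fix a smooth radial function $0\le\chi\le1$, supported in $\{|\xi|<2\}$ and equal to $1$ near $\{|\xi|\le1\}$. Put $S_\nu=\chi(2^{-\nu}D)$ for $\nu\in\Z$, $\Delta_0=S_0$, and $\Delta_\nu=S_\nu-S_{\nu-1}$ for $\nu\ge1$. These operators act in $x$. We write $u_\nu=\Delta_\nu u$, so that $\|u\|_{H^s}^2\sim\sum_\nu2^{2\nu s}\|u_\nu\|^2$. For a bounded function $a$ set
\begin{equation}\label{def:eta}
T_aw:=\sum_{\mu\ge0}(S_{\mu-3}a)\,w_\mu,\qquad \eta_\nu:=2^\nu\sup_{|y|\le2^{-\nu}}|a(\cdot+y)-a|_\infty .
\end{equation}

\begin{lemma}\label{l:para}
\begin{itemize}
\item[(a)] Let $q$ be smooth and $Q_\nu=q(2^{-\nu}D)\Delta_\nu$. Then
$$\|Q_\nu T_aw-aQ_\nu w\|\le C2^{-\nu}\eta_\nu\sum_{|\mu-\nu|\le2}\|w_\mu\|.$$
\item[(b)] $\|\Delta_\nu(a-T_a)w\|\le C\sum_\mu2^{-(\mu\vee\nu)}\eta_{\mu\vee\nu}\|w_\mu\|$.
\item[(c)] $\|(a-T_a)w\|_{H^s}\le C\|a\|_{W^{k,\infty}}\|w\|_{H^{s-1}}$ if $k=1$ and $0\le s\le1$, or if $k>|s|+1$.
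\end{itemize}
\end{lemma}

\begin{proof}
We have $|a(x+y)-a(x)|\le\eta_\nu(2^{-\nu}+|y|)$ for all $y$, and the same bound, up to a constant, for $S_{\mu-3}a$. Writing the multipliers as convolutions we get, for $|\mu-\nu|\le2$,
$$
|a-S_{\mu-3}a|_\infty+\bigl\|[Q_\nu,S_{\mu-3}a]\bigr\|\le C2^{-\nu}\eta_\nu .
$$
By spectral localization, the function in (a) equals $\sum_{|\mu-\nu|\le2}\bigl([Q_\nu,S_{\mu-3}a]+(S_{\mu-3}a-a)Q_\nu\bigr)w_\mu$. This gives (a). The function in (b) equals $\sum_\mu\Delta_\nu\bigl((a-S_{\mu-3}a)w_\mu\bigr)$, and for $\mu\le\nu-3$ we may replace $S_{\mu-3}$ by $S_{\nu-3}$. This gives (b). With the bound $|a-S_{\mu-3}a|_\infty\le C2^{-k\mu}\|a\|_{W^{k,\infty}}$, the same argument gives (c) for $k>|s|+1$.

For $k=1$ we use the classical inequality (see \cite{M}, Section 5.2)
$$
\|(a-T_a)w\|_{H^1}+\|(a-T_a)\d_jw\|\le C\|a\|_{W^{1,\infty}}\|w\| .
$$
It gives the cases $s=1$ and $s=0$, and the others follow by interpolation.
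\end{proof}

\subsection{Operators at a fixed frequency}

Let $\mc C_0=\{1/4\le|\xi|\le4\}$ and $\mc C_1=\{1/8\le|\xi|\le8\}$. For $\nu\ge1$, let $\mc L_\nu$ be the space of $L^2$ functions with spectrum in $2^\nu\mc C_0$. Let $\mc L_0$ consist of those with spectrum in $\{|\xi|\le4\}$. From now on $h=2^{-\nu}$.

Fix a real smooth function $\theta$, supported in the interior of $\mc C_1$ and equal to $1$ on $\mc C_0$. For a matrix symbol $a(x,\xi)$ put
$$
|a|_*:=\sup_x\|a(x,\cdot)\|_{\mc C^{n+2}(\mc C_1)},\qquad \Op(a):=(\theta a)(x,hD).
$$
Note that $|ab|_*\le C|a|_*|b|_*$.

\begin{lemma}\label{l:op}
We have $\|\Op(a)\|\le C|a|_*$ and $\|\Op(a)^*-\Op(a^*)\|\le Ch|\nabla_xa|_*$. If $\nu\ge1$ and $v\in\mc L_\nu$, then
$$
\|\Op(a)\Op(b)v-\Op(ab)v\|\le Ch\,|a|_*\,|\nabla_xb|_*\,\|v\| .
$$
\end{lemma}

\begin{proof}
We have $\Op(a)w(x)=\int k_a(x,y)w(x-hy)\,dy$, where $k_a=\mc F_\xi^{-1}(\theta a)$ satisfies $|k_a(x,y)|\le C|a|_*(1+|y|)^{-n-2}$. This gives the first bound. In the same representation, the adjoint and the product have kernels
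$$
k_{a^*}(x-hy,y)\qquad\text{and}\qquad\int k_a(x,y')\,k_b(x-hy',y-y')\,dy' .
$$
Replace $x-hy$ and $x-hy'$ by $x$. The errors have the stated size, because $|y|(1+|y|)^{-n-2}$ is integrable. The resulting operators are $\Op(a^*)$ and $(\theta^2ab)(x,hD)$, and the latter equals $\Op(ab)$ on $\mc L_\nu$.
\end{proof}

\subsection{Regularization of the coefficients}\label{ss:reg}

Extend $A$ to an even $2T$-periodic function of $t$. This preserves (H) and (D). Let $\|\cdot\|_1$ be the $L^1$ norm over a period, and let $\eta_\nu(t)$ be given by \eqref{def:eta} with $a=A(t,\cdot)$. For $0<\e\le T/2$ put
$$
\zeta_\e(t):=\e^{-2}\int_0^\e z(t,\tau)\,d\tau,\qquad \langle g\rangle_\e(t):=\frac1{2\e}\int_{t-\e}^{t+\e}g(t')\,dt' .
$$
The hypotheses control $z(t,\tau)$ except when $t$ is within $\tau$ of $T\Z$, and there $z\le4K_0$. Therefore
\begin{equation}\label{est:zeta}
\begin{aligned}
&\|\zeta_\e\|_1\le C&&\text{under (Z$_1$)},\\
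&\|\zeta_\e\|_1\le C\log(2+1/\e)&&\text{under (LZ$_1$)},\\
&\zeta_\e\le C\log(2+1/\e)+\zeta^1_\e,\quad\|\zeta_\e^1\|_1\le C&&\text{under (LZ$_\infty$)}.
\end{aligned}
\end{equation}

Let $\phi_\e(t)=\e^{-1}\phi(t/\e)$ be an even nonnegative mollifier supported in $|t|\le\e/2$, and put $\rho_\e=\phi_\e*\phi_\e$. Let $\varrho_h(x)=h^{-n}\varrho(x/h)$ be a nonnegative mollifier supported in $|x|\le h$. Define
\begin{equation}\label{def:M}
M(\e,t,x):=\rho_\e*_t\varrho_h*_xA .
\end{equation}

\begin{lemma}\label{l:reg}
For almost every $t$,
\begin{gather}
|M-A|_\infty\le C\e\zeta_\e+h\eta_\nu,\quad |\d_\e M|_\infty+\e|\d_t^2M|_\infty\le C\zeta_\e,\quad \e|\d_t\d_\e M|_\infty\le C\langle\zeta_\e\rangle_\e,\label{est:M1}\\
|\nabla_xM|_\infty+\e|\d_t\nabla_xM|_\infty\le C\langle\eta_\nu\rangle_\e.\label{est:M2}
\end{gather}
If $|A(t)-A(t')|_\infty\le\omega(|t-t'|)$ with $\omega$ nondecreasing, possibly constant, then
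\begin{equation}\label{est:M3}
|M-A|_\infty\le\omega(\e)+h\eta_\nu,\qquad |\d_\e M|_\infty+|\d_tM|_\infty+\e|\d_t\d_\e M|_\infty\le C\omega(\e)/\e .
\end{equation}
\end{lemma}

\begin{proof}
If $k$ is even and supported in $[-\e,\e]$, then
$$
k*_tA-\Bigl(\int k\Bigr)A=\int_0^\e k(\tau)\bigl(A(t+\tau)+A(t-\tau)-2A(t)\bigr)d\tau .
$$
Apply this to $\rho_\e$, and to the kernels $\d_\e\rho_\e$, $\rho_\e''$ and $\d_\e\phi_\e$, which have integral zero. Since $\d_t\d_\e\rho_\e=2\phi_\e'*\d_\e\phi_\e$, we get \eqref{est:M1}. The other bounds follow in the same way from first differences, since all derivatives of the mollifiers have integral zero.
\end{proof}

\section{Proof of the main results}\label{s:proof}

The regularized coefficients need not be hyperbolic, so we first extend the spectral decomposition to nearby matrices.

Let $\mc K$ be the set of all $n$-tuples $M$ of constant matrices which satisfy (H) with the given $K_0$, $d$, $\delta$. It is compact, because the identity $\prod_k(M(\xi)-\lambda_k)=0$ passes to the limit. On $\mc K$ the eigenprojectors are uniformly bounded, by Lagrange's interpolation formula. So, for $|\xi|=1$, the resolvent is uniformly bounded outside the discs of radius $\delta/8$ around the eigenvalues.

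Hence there is $r>0$ such that, for $M$ within $2r$ of $\mc K$ and $|\xi|=1$, the spectrum of $M(\xi)$ splits into $d$ groups contained in such discs. Order the groups by their real parts, let $\Pi_k(M,\xi)$ be their Riesz projectors, and put
$$
\lambda_k:=\Re\frac{\operatorname{tr}(M(\xi)\Pi_k)}{\operatorname{tr}\Pi_k},\qquad
\wt M:=\sum_k\lambda_k\Pi_k,\qquad R_k:=\sum_{l\ne k}\frac{\Pi_l}{\lambda_l-\lambda_k}.
$$
Extend these functions to $\xi\ne0$ by homogeneity. Let $\mc U$ be the closed $r$-neighbourhood of $\mc K$. The functions above are smooth in $(M,\xi)$, with all derivatives bounded on $\mc U\times\mc C_1$. Since $\wt M=M(\xi)$ on $\mc K$, for any $\mc U$-valued function $M(t,x)$ we have
\begin{equation}\label{est:retr}
|\wt M-A(t,x,\xi)|_*\le C|M-A|_\infty .
\end{equation}

\subsection{Construction of the symmetrizer}

Let $M$ be a smooth $\mc U$-valued function of some variables other than $\xi$, and let $G$ be a smooth invertible matrix depending on these variables and on $\xi$. If $\alpha$ is one of the variables, set
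$$
\Gamma_\alpha:=\sum_k(\d_\alpha\Pi_k)\Pi_k,\qquad Y_\alpha:=\d_\alpha G+G\,\Gamma_\alpha .
$$
Thus $\Gamma$ is Kato's connection, and $Y_\alpha$ is a covariant derivative of $G$. Differentiating $\Pi_k^2=\Pi_k$ gives $\d_\alpha\Pi_k=\Gamma_\alpha\Pi_k+\Pi_k\d_\alpha\Pi_k$ and $\Pi_k(\d_\alpha\Pi_k)\Pi_k=0$. Also $R_k(\wt M-\lambda_k)=\Id-\Pi_k$. Hence
\begin{equation}\label{eq:alg}
\d_\alpha(G\Pi_k)=Y_\alpha\Pi_k+G\Pi_k\d_\alpha\Pi_k,\qquad
\Pi_k(\d_\alpha\Pi_k)R_k(\wt M-\lambda_k)=\Pi_k\d_\alpha\Pi_k .
\end{equation}

We first compute the energy attached to an arbitrary choice of $M$ and $G$.

\begin{lemma}\label{l:en}
Assume {\rm(H)}, and let $\nu\ge1$. Let $M(t,x)\in\mc U$ and $G(t,x,\xi)$ be smooth with bounded derivatives, and let $|G|_*+|G^{-1}|_*\le K_1$. There are $c_0,C>0$, depending only on $K_1$ and $\mc K$, with the following property. If
\begin{equation}\label{hyp:small}
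h\bigl(|\d_tM|_\infty+|\nabla_xG|_*\bigr)\le c_0\qquad\text{for all }t,
\end{equation}
then there are norms $e_\nu(t,\cdot)$ on $\mc L_\nu$ such that $C^{-1}\|v\|\le e_\nu(t,v)\le C\|v\|$ and, for $v\in W^{1,1}([0,T];\mc L_\nu)$,
$$
\frac d{dt}e_\nu(t,v)\le Cg\,e_\nu(t,v)+C\|L_0v\|\qquad\text{a.e.},
$$
where
$$
g:=h^{-1}|M-A|_\infty+|Y_t|_*+|\nabla_xG|_*+|\nabla_xM|_\infty+h|\d_t\nabla_{t,x}M|_\infty+h|\d_tM|^2_\infty .
$$
\end{lemma}

\begin{proof}
Define
$$
E_k:=G\Pi_k\d_t\Pi_k,\quad V_k:=G\Pi_k-ihE_kR_k,\quad w_k:=\Op(V_k)v,\quad e_\nu^2:=\sum_k\|w_k\|^2 .
$$
We have $|V_k-G\Pi_k|_*\le Ch|\d_tM|_\infty$, so $e_\nu\le C\|v\|$. Since $\sum_k\Pi_k=\Id$, Lemma \ref{l:op} and \eqref{hyp:small} give
$$
\Bigl\|\Op(G^{-1})\sum_kw_k-v\Bigr\|\le Cc_0\|v\| .
$$
For small $c_0$ this yields $\|v\|\le Ce_\nu$.

By \eqref{eq:alg}, $\d_t(G\Pi_k)=Y_t\Pi_k+E_k$ and $V_k(\wt M-\lambda_k)=-ihE_k$. So the terms $E_k$ cancel in
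\begin{equation}\label{eq:canc}
\d_tV_k-\frac ihV_k(\wt M-\lambda_k)=Y_t\Pi_k-ih\,\d_t(E_kR_k).
\end{equation}
Since $|\d_tG|_*\le|Y_t|_*+C|\d_tM|_\infty$, we have
$$
|\d_t(E_kR_k)|_*\le C\bigl(|\d_t^2M|_\infty+|\d_tM|_\infty^2+|\d_tM|_\infty|Y_t|_*\bigr).
$$
By \eqref{hyp:small}, the symbol \eqref{eq:canc} then has norm at most $Cg$. In the same way,
$$
|\nabla_xV_k|_*+|\nabla_x\wt M|_*+|\nabla_x\lambda_k|_*\le Cg .
$$

By \eqref{est:retr}, $\d_tv+\frac ih\Op(\wt M)v$ has norm at most $\|L_0v\|+Cg\|v\|$. Apply Lemma \ref{l:op} to the products $\Op(V_k)\Op(\wt M)v$ and $\Op(\lambda_k)\Op(V_k)v$, and use \eqref{eq:canc}. We find
$$
\Bigl\|\d_tw_k+\frac ih\Op(\lambda_k)w_k\Bigr\|\le Cg\|v\|+C\|L_0v\| .
$$
As $\lambda_k$ is real and scalar, $|\Re(\frac ih\Op(\lambda_k)w_k,w_k)|\le Cg\|w_k\|^2$, again by Lemma \ref{l:op}. We conclude by taking the scalar product with $w_k$ and summing over $k$.
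\end{proof}

The symmetrizer behind this energy is $\sum_kV_k^*V_k$. Its principal part $\sum_k\Pi_k^*G^*G\Pi_k$ has the same form as in \cite{CDFM3}. The new step is the choice of $G$.

\begin{prop}\label{p:symm}
Assume {\rm(H)} and {\rm(D)}, and suppose that $2^{-\nu}\sup_t\eta_\nu(t)\to0$. For every $\nu\ge0$ there are norms $e_\nu(t,\cdot)$ on $\mc L_\nu$, uniformly equivalent to $\|\cdot\|$, such that
\begin{equation}\label{est:e}
\frac d{dt}e_\nu(t,v)\le g_\nu\,e_\nu(t,v)+C\|L_0v\|\qquad\text{for }v\in W^{1,1}([0,T];\mc L_\nu),
\end{equation}
with
\begin{equation}\label{def:g}
g_\nu:=C+C\int\bigl(\zeta_\e+\eta_\nu+\langle\zeta_\e+\eta_\nu\rangle_\e\bigr)\,d\mathfrak m_\nu(\e).
\end{equation}
Here the $\mathfrak m_\nu$ are nonnegative measures of uniformly bounded mass, carried by $\{2^{-\nu}\le\e\le T/2\}$.
\end{prop}

\begin{proof}
For any fixed finite set of indices we can take $e_\nu=\|\cdot\|$ and $\mathfrak m_\nu=0$. So let $\nu$ be large. Fix $\e_0\le T/2$ with $\omega(\e_0)\le r/2$. By \eqref{est:M3}, the function \eqref{def:M} takes values in $\mc U$ for $h\le\e\le\e_0$. Let $\mathfrak m_\nu$ be the sum of the unit masses at $h$ and $\e_0$ and of the measure $\omega(\e)\,d\e/\e$ on $[h,\e_0]$. Its mass is bounded by (D).

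Define $G(\e,t,x,\xi)$ by
\begin{equation}\label{def:G}
\d_\e G=-G\,\Gamma_\e,\qquad G|_{\e=\e_0}=\Id .
\end{equation}
Then $\d_\e G^{-1}=\Gamma_\e G^{-1}$. Since $|\Gamma_\e|_*\le C\omega(\e)/\e$, Gronwall's lemma and (D) give $|G|_*+|G^{-1}|_*\le C$.

Let $\alpha$ be $t$ or one of the $x_j$. Differentiating \eqref{def:G} we find
$$
\d_\e Y_\alpha=-Y_\alpha\Gamma_\e+GF_\alpha,\qquad F_\alpha:=\d_\e\Gamma_\alpha-\d_\alpha\Gamma_\e+[\Gamma_\alpha,\Gamma_\e].
$$
Hence $\d_\e(Y_\alpha G^{-1})=GF_\alpha G^{-1}$, that is,
\begin{equation}\label{eq:Y}
Y_\alpha(\e)=\Bigl(\Gamma_\alpha(\e_0)-\int_\e^{\e_0}GF_\alpha G^{-1}\,d\e'\Bigr)G(\e).
\end{equation}
The second derivatives cancel in the curvature $F_\alpha$, because
$$
\d_\e\Gamma_\alpha-\d_\alpha\Gamma_\e=\sum_k[\d_\alpha\Pi_k,\d_\e\Pi_k].
$$
Therefore
\begin{equation}\label{est:F}
|F_\alpha|_*\le C\,|\d_\e M|_\infty\,|\d_\alpha M|_\infty .
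\end{equation}

For $\alpha=t$, we bound the two factors in \eqref{est:F} by $C\zeta_\e$ and $C\omega(\e)/\e$. For $\alpha=x_j$, we bound them by $C\omega(\e)/\e$ and $C\langle\eta_\nu\rangle_\e$. As $\d_\alpha G=Y_\alpha-G\Gamma_\alpha$, at $\e=h$ we get
\begin{equation}\label{est:G}
|Y_t|_*\le C+C\int\zeta_\e\,d\mathfrak m_\nu,\qquad |\nabla_xG|_*\le C\int\langle\eta_\nu\rangle_\e\,d\mathfrak m_\nu .
\end{equation}

We apply Lemma \ref{l:en} to $M$ and $G$ at $\e=h$. The left-hand side of \eqref{hyp:small} is at most $C\omega(h)+Ch\sup_t\eta_\nu$, which tends to $0$. By \eqref{est:M1}, \eqref{est:M2} and \eqref{est:G}, all the terms of $g$ except the last are bounded by an expression \eqref{def:g}. For the last one, \eqref{est:M3}, \eqref{est:M1} and the monotonicity of $\omega$ give
$$
h|\d_tM(h)|_\infty^2\le C\omega(h)\Bigl(|\d_tM(\e_0)|_\infty+\int_h^{\e_0}|\d_\e\d_tM|_\infty\,d\e\Bigr)\le C+C\int\langle\zeta_\e\rangle_\e\,d\mathfrak m_\nu .
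$$
This completes the proof.
\end{proof}

\subsection{Energy estimates}\label{ss:en}

Put $\mc R=\sum_j(A_j-T_{A_j})\d_j$. Lemma \ref{l:para}(a), with $q=1$, gives
\begin{equation}\label{est:block}
\|L_0u_\nu\|\le\|\Delta_\nu(Lu-Bu)\|+\|\Delta_\nu\mc Ru\|+C\eta_\nu\sum_{|\mu-\nu|\le2}\|u_\mu\| .
\end{equation}
Taking $q=i\xi_j$, we get the same inequality for $\wt L$, with $\mc R=\sum_j\d_j(A_j-T_{A_j})$. The estimates below are proved for both operators.

\paragraph{The Zygmund case.}
Assume the hypotheses of Theorem \ref{th:Z}. We have $\eta_\nu\le|\nabla_xA|_\infty$. Comparing $A(t)$ with its mean over $[t-\e,t+\e]$, we get $h\eta_\nu(t)\le2\omega(\e)+Ch/\e$ for all small $\e$. So Proposition \ref{p:symm} applies, and $\|g_\nu\|_1\le C$ by \eqref{est:zeta}.

Let $u\in L^\infty([0,T];H^s)$ with $Lu\in L^1([0,T];H^s)$. Then $\d_tu\in L^1([0,T];H^{s-1})$, so $u_\nu\in W^{1,1}([0,T];\mc L_\nu)$. By \eqref{est:e},
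$$
\sup_{[0,t]}\|u_\nu\|\le C\|u_\nu(0)\|+C\int_0^t\|L_0u_\nu\|\,dt' .
$$
Multiply by $2^{\nu s}$ and take the $\ell^2$ norm. Minkowski's inequality, \eqref{est:block} and Lemma \ref{l:para}(c) give
$$
\Bigl(\sum_\nu2^{2\nu s}\sup_{[0,t]}\|u_\nu\|^2\Bigr)^{1/2}\le C\|u(0)\|_{H^s}+C\int_0^t\bigl(\|Lu\|_{H^s}+b\,\|u\|_{H^s}\bigr)dt'
$$
for some $b\in L^1(0,T)$. Gronwall's lemma yields \eqref{est:Z}. Since the left-hand side is finite, we also have $u\in\mc C([0,T];H^s)$.

\paragraph{The pointwise log-Zygmund case.}
Assume the hypotheses of Theorem \ref{th:LZ}(i). Now $\eta_\nu\le C(1+\nu)$, and (D) holds by Remark \ref{r:p}. By \eqref{est:zeta}, $g_\nu\le C(1+\nu)+g^1_\nu$ with $g^1_\nu\ge0$ and $\|g_\nu^1\|_1\le C$.

Let $\sigma(t)=\sigma(0)-\beta t$. We work on a time interval on which $\sigma$ stays in $[s_0,s]$ for $L$, or in $[-s,-s_0]$ for $\wt L$. Let $u$ be bounded in $H^{\sigma'}$ for some $\sigma'>\sigma(0)$, so that the series below converge. Put
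$$
c_\nu(t):=2^{\nu\sigma(t)}\exp\Bigl(-\int_0^tg_\nu^1\Bigr)\,e_\nu(t,u_\nu)\ \sim\ 2^{\nu\sigma(t)}\|u_\nu\| .
$$
Let $\vartheta=\min\{s_0,1-s\}$. For both operators, \eqref{est:e}, \eqref{est:block} and Lemma \ref{l:para}(b) give
$$
c_\nu'\le-\beta\nu(\log2)\,c_\nu+C\sum_\mu(1+\mu\vee\nu)\,2^{-\vartheta|\mu-\nu|}c_\mu+C2^{\nu\sigma}\|\Delta_\nu(Lu-Bu)\|,
$$
with $C$ independent of $\beta$. Multiply by $c_\nu$ and sum. Since $1+\mu\vee\nu\le(1+|\mu-\nu|)\sqrt{(1+\mu)(1+\nu)}$, the double sum is at most $C_1\sum_\nu(1+\nu)c_\nu^2$. Choose $\beta=C_1/\log2$. Then $y^2=\sum_\nu c_\nu^2$ satisfies
$$
y'\le C\bigl(1+\|B\|_{\mc C^\gamma}\bigr)y+C\|Lu\|_{H^{\sigma(t)}},
$$
and so
\begin{equation}\label{est:sigma}
\|u(t)\|_{H^{\sigma(t)}}\le C\|u(0)\|_{H^{\sigma(0)}}+C\int_0^t\|Lu(t')\|_{H^{\sigma(t')}}\,dt' .
\end{equation}

\paragraph{The integral log-Zygmund case.}
Assume the hypotheses of Theorem \ref{th:LZ}(ii). We only know that $\|g_\nu\|_1\le\kappa\nu$ for some $\kappa>0$ and all $\nu\ge1$. Different blocks may grow at different times, so we must show that little energy passes between them.

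Fix $s$. Conjugation by $(1-\Delta)^{s/2}$ turns $L$, or $\wt L$, into $\d_t+P+B'$. Here $P=\sum_jA_j\d_j$, and $B'(t)$ is a bounded family of pseudodifferential operators with symbols in $S^0_{1,0}$. We call this operator $L$ again. Constants with a prime may depend on $s$ and on the number $\sigma>0$ chosen below, while $C_1$ and $C_2$ do not.

Let $0\le\psi\le1$ be smooth, supported in $\mc C_0$ and equal to $1$ on $\{1/2\le|\xi|\le2\}$. For $\nu\ge1$ put
$$
\Psi=\psi(hD),\qquad N=\sigma\nu,\qquad Q=e^{N\Psi}.
$$
For every real $\gamma$, the scalar symbols $h^{-\gamma}\psi(h\xi)$ are bounded in $S^\gamma_{1,0}$. Take $\gamma=1-1/j$ and $\gamma=1$. The standard symbolic calculus then gives, for the iterated commutators,
$$
\|\ad_\Psi^jP\|=O(h^{j-1}),\qquad\|\ad_\Psi^jB'\|=O(h^j)\qquad(j\ge1).
$$
Expand $Q(P+B')Q^{-1}$ in powers of $N$ by Taylor's formula. The remainder of order $J$ is $O(N^Je^Nh^{J-1})$, which is bounded in $\nu$ if $(J-1)\log2>\sigma$. The terms of order $1\le j<J$ are bounded too, except for $N\ad_\Psi P$. Hence
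$$
\bigl\|[Q,P+B']Q^{-1}\bigr\|\le C_1N+C' .
$$

Let $u\in L^\infty([0,T];L^2)$ and $v=(Q-1)u$. Then $v(t)\in\mc L_\nu$, $Qu=v+u$, and $\Delta_\nu v=(e^N-1)u_\nu$. Put $\beta_1=\sigma/\log2$, so that $Q-1$ is uniformly bounded from $H^{\beta_1}$ to $L^2$. Then
$$
\|L_0v\|\le C'\|Lu\|_{H^{\beta_1}}+(C_1N+C')\bigl(\|v\|+\|u\|\bigr).
$$
Insert this in \eqref{est:e}. With $\mc D=\|u(0)\|_{H^{\beta_1}}+\int_0^T\|Lu\|_{H^{\beta_1}}$, we get
$$
\|v(t)\|\le C'e^{\kappa\nu+C_2Nt}\Bigl(\mc D+N\int_0^t\|u\|\,dt'\Bigr).
$$

Choose $\sigma=2\kappa+2$ and let $t\le T_1:=1/(2C_2)$. The exponent is then at most $N-\nu$, so
$$
\|u_\nu(t)\|\le C'e^{-\nu}\Bigl(\mc D+(1+\nu)\int_0^t\|u\|\,dt'\Bigr).
$$
For $\nu=0$ this follows directly from the equation. Summing over $\nu$ and using Gronwall's lemma, we get $\|u(t)\|\le C'\mc D$ for $t\le T_1$. The numbers $T_1$ and $\beta_1$ depend neither on $s$ nor on the initial time. Iterating, we obtain \eqref{est:LZ} with $\beta=\lceil T/T_1\rceil\beta_1$, for every $u\in L^\infty([0,T];H^s)$.

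\subsection{Existence and uniqueness}

Uniqueness in Theorems \ref{th:Z} and \ref{th:LZ}(ii) follows from the estimates above, which were proved for weak solutions. In Theorem \ref{th:LZ}(i), we apply \eqref{est:sigma} with $(s_0/4,s_0/2)$ in place of $(s_0,s)$, on finitely many consecutive time intervals.

Existence follows by duality. After reversing time, the formal adjoint of $L$ is an operator of the form $\wt L$, and conversely. Its principal coefficients $-A_j^*$ satisfy the same hypotheses. In Theorem \ref{th:Z} we therefore have
$$
\sup_{[0,T]}\|\varphi(t)\|_{H^{-s}}\le C\int_0^T\|L^*\varphi\|_{H^{-s}}\,dt
$$
for all $\varphi\in\mc C^1([0,T];H^\infty)$ with $\varphi(T)=0$. Apply the Hahn--Banach theorem to the functional $L^*\varphi\mapsto(\varphi(0),u^0)+\int_0^T(\varphi,f)\,dt$. It gives a solution $u\in L^\infty([0,T];H^s)$ of $(CP)$, and we have seen that such a solution is continuous.

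For Theorem \ref{th:LZ}(i) we argue on $[0,T_*]$, with the index $-s+\beta t$ on both sides. For Theorem \ref{th:LZ}(ii) we use the index $-s$ on the left and $-s+\beta$ on the right. In each case the norm of the functional gives the stated bound for $u$. Theorems \ref{th:Z} and \ref{th:LZ} are proved. \qed

\section{Optimality of the hypotheses}\label{s:ex}

\subsection{Proof of Theorem \ref{th:dini}}

We let the eigenvectors run along many small loops, so that the curvature accumulates. For real functions $a(t)$, $b(t)$ put
$$
\Lambda=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
P=\begin{pmatrix}1&a\\b&1+ab\end{pmatrix},\quad
A=P\Lambda P^{-1}=\begin{pmatrix}1+2ab&-2a\\2b(1+ab)&-1-2ab\end{pmatrix}.
$$
Then
$$
\Theta:=P^{-1}P'=-ab'\Lambda+\Theta_0,\qquad\Theta_0=\begin{pmatrix}0&a'-a^2b'\\b'&0\end{pmatrix}.
$$

Let $\omega_j=\omega(2^{-j})$ and $N_j=\lfloor j^\ell/\omega_j\rfloor$. Let $\mc J$ be the set of $j\ge j_0$ such that $\omega_j\ge j^{-3}$. For $j_0$ large we can place in $[0,T]$ consecutive intervals $I_j=[t_j,t_j+N_j2^{-j}]$, $j\in\mc J$, starting at $0$. Fix a real smooth $1$-periodic function $\varphi\not\equiv0$ which vanishes near the integers. Set
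$$
a(t)=\omega_j\,\varphi'\bigl(2^j(t-t_j)\bigr),\qquad b(t)=\omega_j\,\varphi\bigl(2^j(t-t_j)\bigr)\qquad\text{on }I_j,
$$
and $a=b=0$ elsewhere. Note that $ab'\ge0$.

\paragraph{Regularity.}
We have $A-\Lambda=\sum_jA^j$, where $A^j$ is smooth, supported in $I_j$, and $|\d_t^qA^j|\le C\omega_j2^{jq}$ for $q\le2$. Since $\omega_j|I_j|\le j^\ell2^{-j}$,
$$
\|z(\cdot,\tau)\|_{L^1}\le C\sum_jj^\ell2^{-j}\min\{1,4^j\tau^2\}\le C\tau\log^\ell(2+1/\tau).
$$
The supports are disjoint. So the two monotonicity properties of $\omega$ give
$$
|A(t+\tau)-A(t)|\le C\sup_j\,\omega_j\min\{1,2^j\tau\}\le C\omega(\tau).
$$

\paragraph{Growth.}
Let $[0,T_J]$ be the union of the $I_j$ with $j\le J$ (with $T_J=0$ if there are none), and let $\xi\ge C_0J^\ell2^J$. Put $N=\frac i{2\xi}\Lambda\Theta_0$, so that $i\xi[\Lambda,N]=-\Theta_0$. For $C_0$ large, $|N|\le1/2$ on $[0,T_J]$. The substitution $\widehat u=P(\Id+N)w$ turns $\widehat u'+i\xi A\widehat u=0$ into
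$$
w'=(ab'-i\xi)\Lambda w+Rw,\qquad R=-(\Id+N)^{-1}(N'+\Theta N+ab'N\Lambda).
$$
On $I_j$ we have $|R|\le C\omega_j4^j/\xi$. Hence, for $C_0$ large,
$$
\int_0^{T_J}|R|\,dt\le\frac C\xi\sum_{j\le J}j^\ell2^j\le\frac14 .
$$

Let $\Phi(t)=\int_0^tab'$ and $y=e^{-\Phi+i\xi t}w$. Then $y'=\operatorname{diag}\bigl(0,2(i\xi-ab')\bigr)y+Ry$. Take $y(0)=(1,0)$. Since $ab'\ge0$, we have $|y|\le e^{1/4}$, and so $|y_1(T_J)-1|\le e^{1/4}/4<1/2$. At the times $0$ and $T_J$ we have $\widehat u=w$. Therefore $|\widehat u(T_J,\xi)|\ge\frac12e^{\Phi(T_J)}|\widehat u(0,\xi)|$. Finally,
$$
\Phi(T_J)=\sum_{j\in\mc J,\,j\le J}N_j\omega_j^2\int_0^1(\varphi')^2\ \ge\ c\sum_{j=1}^Jj^\ell\omega_j-C,
$$
because $\sum_{j\notin\mc J}j^\ell\omega_j<\infty$. Thus \eqref{est:low} holds for every datum with the stated spectrum whose second component is zero. \qed

\subsection{Proof of Theorem \ref{th:casc}}

We alternate two steps. The first amplifies the frequency $2^k$ by resonance, as in \cite{CDS}. The second uses the dependence on $x$ to pass a small part of the result to the frequency $2^{k+1}$.

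Choose $\vartheta>0$ so small that $\alpha:=1-(1+\vartheta)(1-1/p)>0$, and put $\tau_k=k^{-1-\vartheta}$ and $t_k=T-2\sum_{l\ge k}\tau_l$. Let $k\ge k_0$, with $k_0$ large. Split $[t_k,t_{k+1}]$ into its first half $I_k$ and its second half $I_k'$. Fix $0\le\varphi\in\mc C_0^\infty(]0,1[)$ with integral $1$, and set
$$
b_k(t)=k2^{-k}\tau_k^{-1/p}\varphi\Bigl(\frac{t-t_k}{\tau_k}\Bigr),\qquad c_k(t)=2^{-k}\varphi\Bigl(\frac{t-t_k}{\tau_k}-1\Bigr).
$$
These functions are supported in $I_k$ and $I_k'$ respectively. Define
$$
A=\Lambda+\sum_{k\ge k_0}A^k,\qquad
A^k=b_k\begin{pmatrix}0&e^{-2i2^kt}\\-e^{2i2^kt}&0\end{pmatrix}+c_k\,e^{i2^k(x-3t)}\begin{pmatrix}0&1\\0&0\end{pmatrix}.
$$

The eigenvalues are $\pm\sqrt{1-b_k^2}$ on $I_k$ and $\pm1$ elsewhere, so (H) holds for $k_0$ large. Clearly $\d_xA$ is bounded. For $q\le2$, the $L^p$ norm of $|\d_t^qA^k|_\infty$ is at most $Ck2^{k(q-1)}$. Hence $\|z(\cdot,\tau)\|_{L^p}\le C\sum_kk2^{-k}\min\{1,4^k\tau^2\}$, which gives (LZ$_p$).

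Write $\widehat u=(e^{-i\xi t}v_1,e^{i\xi t}v_2)$. Then $v$ is constant on $[0,t_{k_0}]$, and afterwards the system reads
\begin{align*}
&\d_tv_1=-i\xi b_ke^{2i(\xi-2^k)t}v_2,&&\d_tv_2=i\xi b_ke^{-2i(\xi-2^k)t}v_1&&\text{on }I_k,\\
&\d_tv_1(\xi+2^k)=-i\xi c_ke^{2i(\xi-2^k)t}v_2(\xi),&&\d_tv_2=0&&\text{on }I_k'.
\end{align*}
Let $\mc X\subset H^\infty$ be the Hilbert space of $L^2$ data with second component zero and spectrum in $[2^{k_0},2^{k_0}+1]$. For such data, induction on $k$ shows that $v(t_k,\cdot)$ is supported in $[2^{k_0},2^k+1]$ and that
$$
v(t_k,2^k+\zeta)=\bigl(m_k(\zeta)\,v_1(0,2^{k_0}+\zeta),\,0\bigr)\qquad(0\le\zeta\le1),
$$
with $m_k$ continuous. Indeed, the window $[2^{k+1},2^{k+1}+1]$ is empty before $I_k'$. During $I_k'$ only its first component is fed, and only from $[2^k,2^k+1]$.

At $\xi=2^k$ the equations can be solved exactly. Since $2^k\int b_k=k^\alpha$, the vector $(1,0)$ becomes $(\cosh k^\alpha,i\sinh k^\alpha)$ at the end of $I_k$. Since $2^k\int c_k=\tau_k$, we obtain
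$$
|m_N(0)|=\prod_{k=k_0}^{N-1}\tau_k\sinh(k^\alpha)\ge\exp(cN^{1+\alpha})\qquad\text{for large }N .
$$
So the operators $u^0\mapsto N^{-N}\widehat u(t_N)|_{[2^N,2^N+1]}$, from $\mc X$ to $L^2$, are not uniformly bounded. By the Banach--Steinhaus theorem they are unbounded on some $u^0\in\mc X$. As $N^N2^{-N|s|}\to\infty$, the sequence $\|u(t_N)\|_{H^s}$ is unbounded for every $s$. \qed

\subsection{Proof that (a) implies (b) in Theorem \ref{th:iso}}\label{ss:iso}

With $\chi$ the cut-off of Section \ref{s:tools} in dimension one, put
$$
\phi(y)=\frac12\sum_{k\in\Z}\operatorname{sgn}(k)\,\chi(y-5k)\sum_{j=1}^{|k|}2^{-j}\sin\bigl(2^j(y-5k)\bigr).
$$
The lacunary sums are uniformly bounded in the Zygmund class. So $\phi$ is a smooth Zygmund function, with $|\phi|\le1/2$, $\phi(5k)=0$ and $\phi'(5k)=k/2$.

Consider the scalar operator $L=\d_t+\phi(x_1)\d_1$. Let $b$ and $\psi$ be real smooth solutions of $Lb=L\psi=0$, with $b$ compactly supported and $\nabla\psi\ne0$. Then $u=be^{i\lambda\psi}$ solves $Lu=0$, and
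$$
\lim_{\lambda\to\infty}\lambda^{-2s}\|u(t)\|^2_{H^s}=I(t):=\int|\nabla\psi|^{2s}b^2\,dx .
$$
The flow fixes $x_1=5k$, where it dilates the variable $x_1$ by $e^{kt/2}$. Let the support of $b(0)$ shrink to a point with $x_1=5k$. Then $I(T)/I(0)$ tends to $e^{(1-2s)kT/2}$ if $\psi(0)=x_1$, and to $e^{kT/2}$ if $n\ge2$ and $\psi(0)=x_2$. Since $k\in\Z$ is arbitrary, \eqref{est:Z} forces $s=1/2$ and $n=1$. \qed

\section{An application: the case of the wave equation}\label{s:wave}

It was observed in \cite{CDFM3} that $p=1$ is allowed for the wave equation with $a=a(t)$. In our terms, the reason is that the curvature vanishes. This remains true when $a$ depends on $x$, and it answers the question in Remark 2.1 of \cite{CDF1}.

\begin{thm}\label{th:wave}
Let $W$ be the operator \eqref{eq:W}, and let $a$ satisfy {\rm(Z$_1$)} and {\rm(Lip)}. Then, for $0\le s\le1$ and $u\in\mc C^2([0,T];H^\infty)$,
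\begin{equation}\label{est:W}
\sup_{[0,T]}\bigl(\|u\|_{H^s}+\|\d_tu\|_{H^{s-1}}\bigr)\le C\Bigl(\|u(0)\|_{H^s}+\|\d_tu(0)\|_{H^{s-1}}+\int_0^T\|Wu\|_{H^{s-1}}dt\Bigr).
\end{equation}
\end{thm}

No continuity in $t$ is assumed. For instance, $|\d_t^2a|\le Ct^{-2}$ implies (Z$_1$), so the theorem also contains the estimate without loss of \cite{CDF2}.

\begin{proof}
The vector $U=(\d_tu,\nabla u)$ solves $\wt LU=(Wu,0)$, with $B=0$ and
$$
A(t,x,\xi)=-\begin{pmatrix}0&{}^t(a\xi)\\ \xi&0\end{pmatrix}.
$$
Put $c=(a\xi\cdot\xi)^{1/2}$. The eigenvalues $\pm c$ have right eigenvectors $r_\pm=(\mp c,\xi)$ and left eigenvectors $l_\pm=(\mp c,a\xi)$. If $n\ge2$ there is also the eigenvalue $0$, whose left eigenspace is $\{0\}\times\xi^\perp$. Let $P_0$ be the orthogonal projector on this space. Thus (H) holds.

Let $M$ be given by \eqref{def:M}, with $\e=\kappa h$, where $\kappa$ is a large constant and $\nu$ is large. The conditions on $a$ in \eqref{eq:W} are convex. So $M$ has the same form as $A$, and it takes values in $\mc K$. From now on $c$, $r_\pm$ and $l_\pm$ refer to $M$. Regard $l_\pm$ as rows, let $r^0_\pm$ be the columns $(\mp|\xi|,\xi)$, and put
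$$
G:=P_0+\sum_\pm c^{-3/2}\,r^0_\pm\,l_\pm .
$$
This is a smooth function of $(M,\xi)$. It is invertible, because the left eigenvectors span the whole space. By \eqref{eq:alg}, $Y_t\Pi_k=\d_t(G\Pi_k)\Pi_k$. For the eigenvalue $0$ this vanishes, since $G\Pi_0=P_0$ does not depend on $t$. Moreover $l_\pm r_\pm=2c^2$ and $(\d_tl_\pm)r_\pm=3c\,\d_tc$, so $\d_t(c^{-3/2}l_\pm)\,r_\pm=0$. Hence $Y_t=0$.

We have $|\nabla_xG|_*\le C|\nabla_xM|_\infty$. By Lemma \ref{l:reg} with constant $\omega$, the left-hand side of \eqref{hyp:small} is at most $C/\kappa$. So Lemma \ref{l:en} applies if $\kappa$ is large. All the terms of $g$ except the last are bounded in $L^1$ by \eqref{est:zeta}, \eqref{est:M1} and \eqref{est:M2}.

For the last term, note that $|\d_t\d_\e M|_\infty$ is $O(\e^{-1})$ in $L^1$ and $O(\e^{-2})$ in $L^\infty$, hence $O(\e^{-3/2})$ in $L^2$. Integrating in $\e$, we see that $|\d_tM|_\infty$ is $O(\e^{-1/2})$ in $L^2$. So $h|\d_tM|^2_\infty$ is bounded in $L^1$ too.

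Thus \eqref{est:e} holds with $\|g_\nu\|_1\le C$. The first part of Subsection \ref{ss:en} then gives \eqref{est:Z} for $U$ in $H^{s-1}$. Since $u(t)=u(0)+\int_0^t\d_tu$, estimate \eqref{est:W} follows.
\end{proof}

The next statement shows that the restriction to $s=1/2$ in \cite{CDFM2} is necessary.

\begin{prop}
For $n=1$ there is $a\in Z(\R^2)$, with $1/4\le a\le9/4$, such that \eqref{est:W} fails for every $s\ne1/2$.
\end{prop}

\begin{proof}
With $\phi$ as in Subsection \ref{ss:iso}, put $c=1+\phi(x-t)$, $a=c^2$ and $X=\d_t+c\,\d_x$. In the variables $(t,x-t)$, $X$ is the operator of that subsection. Let $X\psi=Xb=0$, with $\psi(0)=x$ and $b$ real, smooth and compactly supported. Put $u=c^{-1/2}b\,e^{i\lambda\psi}$.

In $e^{-i\lambda\psi}Wu$ the coefficient of $\lambda^2$ is zero, and the coefficient of $i\lambda$ is $-2c^{1/2}\d_x\psi\,Xb=0$. So $\|Wu\|_{H^{s-1}}=O(\lambda^{s-1})$. For large $\lambda$, the quantity $\|u\|_{H^s}+\|\d_tu\|_{H^{s-1}}$ is comparable to $\lambda^sI(t)^{1/2}$, with absolute constants. We have seen that $I(T)/I(0)$ can be arbitrarily large if $s\ne1/2$.
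\end{proof}

\appendix
\section{Appendix -- End of the proof of Theorem \ref{th:iso}}

Let $n=1$ and $A\in Z(\R^2)$. We prove \eqref{est:Z} for $s=1/2$. Let $u\in\mc C^1([0,T];H^\infty)$ and $f=\d_tu+A\d_xu$. We reduce the system to scalar transport equations. All symbols are evaluated at $\xi=1$, all bounds are uniform in $t\in[0,T]$, and $\nabla=(\d_t,\d_x)$.

\paragraph{The gauge.}
Let now $M(\e)$ be the convolution of $A$ with $\rho_\e(t)\rho_\e(x)$. For $\e\le\e_0$, with $\e_0$ small, it takes values in $\mc U$. As in Lemma \ref{l:reg},
$$
\e^{-1}|M-A|+|\d_\e M|+\e|\nabla\d_\e M|+\e|\nabla^2M|+\e^2|\nabla^3M|\le C,\qquad|\nabla M|\le C|\log\e| .
$$
Define $G$ by \eqref{def:G} for $0\le\e\le\e_0$. Then $G$ and $G^{-1}$ are bounded, $|F_\alpha|\le C|\log\e|$ and $|\nabla F_\alpha|\le C|\log\e|/\e$. From \eqref{eq:Y} and $\d_\alpha G=Y_\alpha-G\Gamma_\alpha$ we obtain, in turn,
$$
|Y_\alpha|\le C,\qquad|\nabla G|\le C|\log\e|,\qquad|\nabla Y_\alpha|\le C\log^2\e,\qquad|\nabla^2G|\le C/\e .
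$$

\paragraph{Orders.}
Say that a sequence of functions $b^\nu$ has \emph{order} $\gamma$ if
$$
|b^\nu|_\infty+2^{-2\nu/3}\|b^\nu\|_{\mc C^{2/3}(\R_x)}\le C2^{\gamma\nu}.
$$
This holds if $|b^\nu|+2^{-\nu}|\d_xb^\nu|\le C2^{\gamma\nu}$, and orders add under products. If $b^\nu$ has order $\gamma$ and $v^\nu$ has spectrum in $\{|\xi|\le C2^\nu\}$, then
\begin{equation}\label{est:order}
\Bigl\|\sum_\nu b^\nu v^\nu\Bigr\|_{H^{1/2}}^2\le C\sum_\nu2^{(2\gamma+1)\nu}\|v^\nu\|^2 .
\end{equation}
Indeed, translation by $y$ changes $b^\nu v^\nu$ by at most $C\min\{1,2^\nu|y|\}^{2/3}2^{\gamma\nu}\|v^\nu\|$ in $L^2$. Hence $\|\Delta_j(b^\nu v^\nu)\|\le C\min\{1,2^{2(\nu-j)/3}\}2^{\gamma\nu}\|v^\nu\|$, and Young's inequality gives \eqref{est:order}. By \eqref{est:order} and duality, $\mc C^{2/3}$ functions are multipliers of $H^{\pm1/2}$.

Fix $k$, and let $\nu\ge\nu_0$, where $2^{-\nu_0}\le\e_0$. Let $P^\nu$, $\lambda^\nu$, $\wt M^\nu$, $E^\nu$, $V^\nu$ be the values at $\e=2^{-\nu}$ of
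$$
G\Pi_k,\qquad\lambda_k,\qquad\wt M,\qquad E:=G\Pi_k(\d_t\Pi_k+\lambda_k\d_x\Pi_k),\qquad ER_k .
$$
Let $P$ and $\lambda$ be the values of $G\Pi_k$ and $\lambda_k$ at $\e=0$, so that $PA=\lambda P$. Put $X=\d_t+\lambda\d_x$.

Each function $b$ among $G\Pi_k$, $\lambda_k$, $\wt M$ satisfies $|\d_\e b|+\e|\d_x\d_\e b|\le C$. By telescoping, $P^\nu-P$, $\lambda^\nu-\lambda$ and $\wt M^\nu-A$ have order $-1$. So does $S_{\nu-3}A-A$, since $A$ is Zygmund. In particular $P,\lambda\in\mc C^{2/3}$. Moreover $\lambda$ is Zygmund in $x$, because $|\lambda^\nu-\lambda|\le C2^{-\nu}$ and $|\d_x^2\lambda^\nu|\le C2^\nu$.

By the bounds on $M$ and $G$, the sequences $V^\nu$ and $\d_xP^\nu$ have order $1/2$, and $XV^\nu$ has order $1$. By \eqref{eq:alg},
$$
E^\nu=V^\nu(\wt M^\nu-\lambda^\nu),\qquad XP^\nu-E^\nu=(Y_t+\lambda^\nu Y_x)\Pi_k+(\lambda-\lambda^\nu)\d_xP^\nu,
$$
so $XP^\nu-E^\nu$ has order $0$.

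\paragraph{Diagonalization.}
Define
$$
w=w^k:=\sum_{\nu\ge\nu_0}\bigl(P^\nu u_\nu+V^\nu\d_x^{-1}u_\nu\bigr).
$$
The series converges in $\mc C^1([0,T];H^1)$. By \eqref{est:order}, $\|w-Pu\|_{H^{1/2}}\le C\|u\|$. The sum over $k$ of the matrices $P$ is $G|_{\e=0}$, whose inverse is in $\mc C^{2/3}$. Therefore
$$
\mc E:=\|u\|^2+\sum_k\bigl\||D|^{1/2}w^k\bigr\|^2\ \sim\ \|u\|^2_{H^{1/2}} .
$$
We claim that
\begin{equation}\label{est:Xw}
\|Xw\|_{H^{1/2}}\le C\bigl(\|u\|_{H^{1/2}}+\|f\|_{H^{1/2}}\bigr).
\end{equation}
Put $K^\nu=\d_x^{-1}\Delta_\nu(A\d_xu)-(S_{\nu-3}A)u_\nu$. Using the equation, we find
\begin{align*}
Xw={}&\sum_\nu\Bigl(P^\nu f_\nu+V^\nu\d_x^{-1}f_\nu+(XP^\nu-E^\nu)u_\nu+(XV^\nu)\d_x^{-1}u_\nu\Bigr)\\
&+\sum_\nu V^\nu\bigl(\wt M^\nu-S_{\nu-3}A+\lambda-\lambda^\nu\bigr)u_\nu-\sum_\nu V^\nu K^\nu+\sum_\nu P^\nu\bigl(\lambda\d_xu_\nu-\Delta_\nu(A\d_xu)\bigr).
\end{align*}
The first two sums are controlled by \eqref{est:order}. For the third, $K^\nu$ has spectrum in $\{|\xi|\le C2^\nu\}$. Since $A$ is log-Lipschitz, Lemma \ref{l:para}(a) and (b), with $q=1/(i\xi)$ on $\mc C_0$, give $\|K^\nu\|\le C\nu2^{-3\nu/2}\|u\|_{H^{1/2}}$. So \eqref{est:order} applies again.

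In the fourth sum we may replace $P^\nu$ by $P$, because $P^\nu-P$ has order $-1$ and $\d_xu$, $A\d_xu$ are bounded in $H^{-1/2}$ by $C\|u\|_{H^{1/2}}$. Since $P(\lambda-A)=0$, the sum then becomes $-P\bigl(\lambda S_{\nu_0-1}\d_xu-S_{\nu_0-1}(A\d_xu)\bigr)$. Its $H^{1/2}$ norm is at most $C\|u\|_{H^{1/2}}$, and \eqref{est:Xw} is proved.

\paragraph{The scalar estimate.}
The last ingredient is the classical bound for Hankel forms with a Zygmund symbol. Let $p^\pm$ be the parts of $|D|w$ with positive and negative frequencies, so that $\d_xw=i(p^+-p^-)$. Since $\lambda$ is real,
$$
|\Re(\lambda\d_xw,|D|w)|\le2|(\lambda p^+,p^-)| .
$$
If $\mu\vee\nu\ge1$, the product of $p^+_\mu$ and $\overline{p^-_\nu}$ has spectrum in $[2^{\mu\vee\nu}/2,\infty[$. In $(\lambda p_\mu^+,p_\nu^-)$ we may therefore replace $\lambda$ by $\lambda-S_{(\mu\vee\nu)-3}\lambda$, which is $O(2^{-(\mu\vee\nu)})$. Hence
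$$
|(\lambda p^+,p^-)|\le C\sum_{\mu,\nu}2^{-|\mu-\nu|/2}\,2^{\mu/2}\|w_\mu\|\,2^{\nu/2}\|w_\nu\|\le C\|w\|^2_{H^{1/2}} .
$$
We also have $|(A\d_xu,u)|\le C\|u\|_{H^{1/2}}^2$. Together with \eqref{est:Xw}, these bounds give
$$
\mc E'\le C\mc E+C\mc E^{1/2}\|f\|_{H^{1/2}},
$$
and Gronwall's lemma yields \eqref{est:Z}. \qed

\end{document}
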